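\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ag}{\widehat{\mathfrak g}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\MM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ex}{\mathsf e}
\newcommand{\ha}{\widehat\alpha}
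\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Wh}{Wh}

\title{\bf Determinant formula for W-algebras:\\ arbitrary gradation and arbitrary twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A determinant formula is proved for the Verma modules of all W-algebras
obtained by quantum reduction from a simple Lie superalgebra. The good
gradation, the twisting, the level and the finite dimensional highest weight
space are arbitrary. The factors are characteristic polynomials of a Casimir
operator on modules of a finite W-algebra. We express them in terms of roots
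for all simple Lie algebras and for the standard modules of Lie superalgebras.
The formulas of Noyvert and of Kac and Wakimoto are the case of the minimal
gradation. The proof also shows that minimal reduction is exact in the Ramond
sector.
\end{abstract}

\tableofcontents

\section{Introduction}

Quantum hamiltonian reduction produces a vertex algebra $W_k(\fg,x)$ from a
simple Lie superalgebra $\fg$, a good gradation with nilpotent element $f$,
and a level $k$ \cite{FF,KRW,KW1}. The $W_N$ algebras and the superconformal
algebras arise in this way. One of the first questions about such an algebra
is when its Verma modules are reducible. It is answered by the determinant of
the pairing between raising and lowering operators.

For $f=0$ the W-algebra is affine, and the determinant is that of Kac and
Kazhdan \cite{KK}; see \cite{J,GK} for generalized Verma modules and for
superalgebras. The principal case is reviewed in \cite{BS}, and its twisted
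sectors are considered at the lowest level in \cite{KMST}. For the minimal
gradation the formula was found by Kac and Wakimoto \cite{KW1}. It was
extended to the Ramond and other twisted sectors by Noyvert \cite{N} and by
Kac and Wakimoto \cite{KW2}. Outside these families we know only of work on
particular algebras, such as the conjecture in \cite{Bo}.

A new feature appears for a general gradation. The highest weight space is a
module $E$ over the finite W-algebra of a certain subalgebra
$\fl\subset\fg$, as in the finite theory of \cite{BGK}. This algebra need not
be commutative, and $E$ need not be one dimensional. The usual proof, which
transfers singular vectors from an affine Verma module and then counts
degrees, is no longer directly available.

In this paper we prove the formula in general (Theorem~\ref{main}). It reads
\[
{\det}_\eta\doteq\prod_{\beta>0}\ \prod_{n\in\NN}
\chi_{\Psi^n\ag_{-\beta}}\big(n\langle\beta\rangle\big)^{P_W(\eta-n\beta)} .
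\]
Here $\ag_{-\beta}$ are the root spaces of a twisted loop algebra, $\Psi^n$ is
the Adams operation, and $\chi_V$ is the characteristic polynomial of a
Casimir operator on the translation of $E$ by the $\fl$-module $V$. The
argument $\langle\beta\rangle$ is linear in the level and in the charges, and
$P_W$ is the partition function of the W-algebra. Outer twistings and the
critical level are included. Theorem~\ref{roots} rewrites the factors in terms
of roots, and Corollary~\ref{irr} is the resulting irreducibility criterion.

The proof has two parts. We first show that reduction takes induced and
coinduced modules to Verma and dual Verma modules. Statements of this kind are
known for the untwisted minimal reduction \cite{KW1,A1}, for the ``$-$''
reduction of Lie algebras \cite{A2} and for finite W-algebras \cite{L}. The
comparison of mode algebras with their BRST homology goes back to
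\cite{A2,DK}. We then compute the determinant as the torsion of a Koszul
complex, using Kostant's Laplace operator \cite{Ko1,Ku} and an algebraic form
of the Ray--Singer identity \cite{RS}.

Section~\ref{sec:data} fixes the data. Section~\ref{sec:ingr} collects the
facts about loop algebras and complexes. The reduction of modules is carried
out in Section~\ref{sec:red}. The determinant formula is stated and derived in
Section~\ref{sec:det}. Section~\ref{sec:exact} proves the exactness of minimal
reduction in the Ramond sector, which was conjectured in \cite{KMP}. Examples
and a discussion follow. The Appendix treats Poincar\'e--Birkhoff--Witt (PBW)
bases.

We write $\NN$ for the positive integers and $\doteq$ for equality up to a
non-zero complex factor. Brackets, symmetric powers $S^i$ and exterior powers
$\Lambda^i$ are taken in the super sense. Dimensions, characters and
determinants are the ordinary ones.

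\section{Gradation and twisting}\label{sec:data}

Let $\fg$ be a simple finite dimensional complex Lie superalgebra with a
non-degenerate even supersymmetric invariant form $(.|.)$. Let $2h^\vee$ be
the eigenvalue of the Casimir operator on $\fg$, and put $\kappa=k+h^\vee$.

Fix a good gradation $\fg=\bigoplus_{j\in\frac12\ZZ}\fg_j$. Thus the $\fg_j$
are the eigenspaces of $\ad x$ for an even element $x$, and an even
$f\in\fg_{-1}$ is given whose centralizer $\fg^f$ lies in
$\fg_\le=\bigoplus_{j\le0}\fg_j$. The map $\ad f:\fg_j\to\fg_{j-1}$ is
injective for $j\ge\half$ and, by duality, surjective for $j\le\half$. We put
$\fg_>=\bigoplus_{j>0}\fg_j$, and use the same subscripts for graded
subalgebras.

A \emph{twisting} is a diagonalizable automorphism $\sigma$ of $\fg$, with
eigenvalues of modulus one, which preserves $x$, $f$ and the form. Set
\[
\tau=\sigma\,e^{2\pi i\ad x},\qquad \fg^{(m)}=\ker(\tau-e^{2\pi im})\quad(m\in\RR).
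\]
The Neveu--Schwarz sector is $\sigma=1$. The Ramond sector of \cite{N} is
$\tau=1$.

Let $\ft$ be an even abelian subalgebra which is fixed pointwise by $\sigma$,
commutes with $x$ and $f$, and is spanned by ad-diagonalizable elements with
real eigenvalues. Verma modules in the usual sense correspond to a maximal
$\ft$, but any $\ft$ is allowed. Let
\[
\fl=\text{the centralizer of $\ft$ in $\fg^{(0)}$}.
\]
It contains $x$ and $f$, and the form is non-degenerate on it.

We call $\fg$ \emph{basic} if $\fg_{\bar0}$ is reductive and acts semisimply
on $\fg$. This includes the simple Lie algebras. If $\fg$ is basic and $\ft$
is maximal, then $\fl_{1/2}$ is purely odd. Indeed, include $f$ in an $sl(2)$
triple $e,x',f$ of $\fl_{\bar0}$ which is homogeneous for $x$. By maximality
$x-x'\in\ft$ and $f$ is distinguished in $\fl_{\bar 0}$. Distinguished
nilpotents are even \cite[Section 8.2]{CM}.

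\section{Ingredients}\label{sec:ingr}

\subsection{Twisted loop algebra}

Let $\ag=\bigoplus_m\fg^{(m)}t^m\oplus\CC K\oplus\CC D$, where $K$ is central and
\begin{equation}\label{loop}
[ut^m,vt^n]=[u,v]t^{m+n}+m\,\delta_{m+n,0}(u|v)K,\qquad[D,ut^m]=m\,ut^m .
\end{equation}
It carries the standard invariant form, with $(K|D)=1$. If $u$ has
$\ft$-weight $\mu$, then $ut^m$ has \emph{weight} $\eta=(\mu,m)$. We write
$|\eta|=m$, and $\eta(z)=\mu(z)$ for $z\in\ft$. Let $\Gamma$ be the group
generated by the weights.

Choose a small generic real element $z_0\in\ft$. Then the height
$\hgt\eta=|\eta|+\eta(z_0)$ is injective on $\Gamma$, and has the sign of
$|\eta|$ on the weights of $\ag$ with $|\eta|\neq0$. Order $\Gamma$ by height.
This gives
\begin{equation}\label{tri}
\ag=\fu^-\oplus\widehat\fl\oplus\fu^+,\qquad
\fu^\pm=\bigoplus_{\beta>0}\ag_{\pm\beta},\qquad
\widehat\fl=\fl\oplus\CC K\oplus\CC D .
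\end{equation}
Each $\ag_\beta$ is a finite dimensional $\fl$-module. The monoid $\Gamma_+$
generated by the weights of $\fu^+$ has finitely many elements below any given
height.

A \emph{graded module} is a $\ag$-module $M=\bigoplus_{\eta\in\Gamma_+}M_{-\eta}$
with $\ag_\beta M_{-\eta}\subset M_{\beta-\eta}$, on which $K=k$ and
$D|_{M_{-\eta}}=-|\eta|$. An $\fl$-module $N$ gives the induced and the
coinduced graded module. As $\fl$-modules,
\begin{equation}\label{indcoind}
(\Ind N)_{-\eta}=U(\fu^-)_{-\eta}\otimes N,\qquad
(\Coind N)_{-\eta}=U(\fu^+)_\eta^*\otimes N .
\end{equation}
The identity of $N$ extends uniquely to a homomorphism
$\Sigma:\Ind N\to\Coind N$.

Take bases with $(l_i|l^j)=\delta_i^j$ in $\fl$, and bases $w_a$ of $\fu^+$
and $y_a$ of $\fu^-$ with $(w_a|y_b)=\delta_{ab}$. Define a central element
$\rho_\fu$ of $\fl$ by
\[
(\rho_\fu|l)=\half\str_{\fu^+\cap\fg^{(0)}}\ad l-\half\sum_{0<m<1}m\,\str_{\fg^{(m)}}\ad l ,
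\]
and put
\begin{equation}\label{casimir}
\omega=\half\sum_i l^il_i+\rho_\fu,\qquad
\Omega_0=\omega+(K+h^\vee)D,\qquad
\Omega=\Omega_0+\sum_a y_aw_a .
\end{equation}
By the normal ordering rule (\ref{NO}), $\Omega-\kappa D$ differs by a scalar
from the zero mode of the $\tau$-twisted Sugawara field
$\half\sum{:}u^iu_i{:}$. The commutator of this mode with $ut^m$ is
$-m\kappa\,ut^m$ \cite[Section 1]{KW2}. Hence $\Omega$ commutes with $\ag$ on
every graded module. In particular it acts as $1\otimes\omega$ on both modules
(\ref{indcoind}).

\subsection{Laplace operator}

Let $M$ be a graded module. The space $\Lambda\fu^-\otimes M$ carries the
differential $\delta$ of $\fu^-$-homology. Since $\fu^-$ is dual to $\fu^+$,
it also carries the differential $\delta^*$ of $\fu^+$-cohomology. Both
commute with $\widehat\fl$.

To fix the signs, let $\ex(y)$ be exterior multiplication by $y$. Write
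$g=g_-+g_0+g_+$ according to (\ref{tri}), and $g_{\le0}=g_-+g_0$. Let $\pi(g)$
be the derivation of $\Lambda\fu^-$ extending $y\mapsto[g,y]_-$, and let
$\cL(g)=\pi(g)\otimes1+1\otimes g$. Then
\[
\delta|_M=0,\qquad[\delta,\ex(y)]=\cL(y),\qquad
\delta^*=\sum_a\ex(y_a)\big(w_a+\half\pi(w_a)\big).
\]
The next identity is Kostant's \cite{Ko1}; see \cite{Ku} for Kac--Moody
algebras. We include a proof that covers our setting.

\begin{lemma}\label{laplace}
$\square:=\delta\delta^*+\delta^*\delta=1\otimes\Omega-\cL(\Omega_0)$.
\end{lemma}

\begin{proof}
We display the formulas for even vectors. Every step is an identity between
tensors built from the bracket and the form, so it holds in general with the
sign rule.

We have $[\delta^*,\ex(y)]=\ex(\gamma y)$, where
$\gamma y=\half\sum y_a\wedge[w_a,y]_-$. The tensor
$\sum y_a\otimes[w_a,y]_-$ is skew, so
\begin{equation}\label{lap1}
[\delta,\ex(\gamma y)]=\half\sum\ex\big([y_a,[w_a,y]_-]\big)-\sum\ex(y_a)\cL([w_a,y]_-).
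\end{equation}
We claim that
\begin{equation}\label{lap2}
[\delta^*,\cL(y)]=\sum\ex(y_a)\cL([w_a,y]_{\le0}).
\end{equation}
Both sides obey the Leibniz rule over $\Lambda\fu^-$, so it suffices to
compare them on $M$ and on $y'\in\Lambda^1\fu^-$. On $M$ they agree because
$\sum[y,y_a]\otimes w_a=\sum y_a\otimes[w_a,y]_+$. On $y'$, evaluate both
sides at $p,q\in\fu^+$, using $(\gamma y)(p,q)=-([p,q]|y)$. The left side gives
\[
-\big([p,q]\,\big|\,[y,y']\big)+\big([[p,y]_+,q]+[p,[q,y]_+]\,\big|\,y'\big).
\]
The right side gives $-\big([[p,y]_{\le0},q]+[p,[q,y]_{\le0}]\,\big|\,y'\big)$.
These agree by the Jacobi identity.

Now let $l_i,l^i$ be dual bases of $\widehat\fl$. Adding (\ref{lap1}) and
(\ref{lap2}), we get
\[
[\square,\ex(y)]=\sum\ex([y,l^i])\cL(l_i)+\half\sum\ex\big([y_a,[w_a,y]_-]\big).
\]
On the other hand
$[\cL(\Omega_0),\ex(y)]=\sum\ex([l^i,y])\cL(l_i)+\ex(\ad(\Omega_0)y)$. So the
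operator $T=\square+\cL(\Omega_0)-1\otimes\Omega$ satisfies
$[T,\ex(y)]=\ex(By)$, where $B$ is a linear operator on $\fu^-$ independent of
$M$. Moreover $T$ vanishes on $M$ and commutes with $\delta$. Therefore
\[
0=T\delta(y\otimes m)=\delta(By\otimes m)=(By)m .
\]
Taking $M=\Ind\CC$ shows that $B=0$. Hence $T=0$ for every $M$.
\end{proof}

\subsection{Torsion and Adams operations}

Let $O$ be a discrete valuation ring with valuation $v$. If $\Sigma$ is a map
between free $O$-modules of the same finite rank, we write $v(\Sigma)$ for
$v(\det\Sigma)$.

\begin{lemma}\label{torsion}
Let $C,C'$ be graded free $O$-modules of finite rank, each with differentials
$\delta$ and $\delta^*$ of degrees $-1$ and $1$. Suppose that $(C,\delta)$ and
$(C',\delta^*)$ are exact. Let $\Sigma:C\to C'$ be a graded map commuting with
both differentials. If $\Sigma$ and $\square=\delta\delta^*+\delta^*\delta$
are invertible over the fraction field, then
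\[
\sum_i(-1)^i\,v(\Sigma|_{C_i})=\sum_i(-1)^{i-1}\,i\;v(\square|_{C_i}).
\]
\end{lemma}

\begin{proof}
Regard $C\subset C'$ as lattices in one vector space $X$. For two lattices let
$[L':L]$ be the valuation of the determinant of a linear map taking $L'$ onto
$L$. Since $\square$ is invertible, $X_i=X_i^-\oplus X_i^+$ with
$X^-=\ker\delta$ and $X^+=\ker\delta^*$. The maps
$\delta^*:X_{i-1}^-\to X_i^+$ and $\delta:X_i^+\to X_{i-1}^-$ are bijective,
and their composite is $\square$.

Let $Z_i=C_i\cap X_i^-$, and let $Z_i'$ be the projection of $C_i'$ to
$X_i^-$. By exactness, the projection of $C_i$ to $X_i^+$ is
$\delta^{-1}Z_{i-1}$, and $C_i'\cap X_i^+=\delta^*Z'_{i-1}$. Put
$a_i=[Z_i':Z_i]$ and $b_i=v(\det\square|_{X_i^-})$. Then
\[
v(\Sigma|_{C_i})=[Z_i'\oplus\delta^*Z_{i-1}':Z_i\oplus\delta^{-1}Z_{i-1}]
=a_i+a_{i-1}-b_{i-1},
\]
while $v(\square|_{C_i})=b_i+b_{i-1}$. Both sums in the lemma equal
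$\sum(-1)^ib_i$.
\end{proof}

For a finite dimensional $\fl$-module $V$, the Adams operation is the virtual
module
\begin{equation}\label{adams}
\Psi^nV=\sum_{i=1}^n(-1)^{i-1}\,i\,[\Lambda^iV\otimes S^{n-i}V].
\end{equation}
Put $\lambda_V(s)=\sum(-s)^i[\Lambda^iV]$. The Koszul complex gives
$\lambda_V(s)^{-1}=\sum s^i[S^iV]$, so
$\sum s^n\Psi^nV=-s\lambda_V'(s)/\lambda_V(s)$. This logarithmic derivative is
additive in $V$. Applied to $\fu^-$ it gives
\begin{equation}\label{logder}
\sum_i(-1)^{i-1}\,i\,\big[(\Lambda^i\fu^-\otimes S\fu^-)_{-\eta}\big]
=\sum_{n\beta=\eta}\Psi^n\ag_{-\beta}.
\end{equation}
On characters, $\Psi^n$ sends an even weight $e^\mu$ to $e^{n\mu}$, and an odd
weight $e^\mu$ to $(-1)^{n+1}e^{n\mu}$.

\section{Quantum reduction}\label{sec:red}

\subsection{Homology complex}\label{sec:complex}

We recall the construction of \cite{KRW,KW1}, with $k$ treated as a variable.
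Choose a basis $u_\alpha$ of $\fg_>$ which is homogeneous for $x$, $\sigma$,
$\ft$ and parity. Let $u_\alpha\in\fg_{j_\alpha}$ have parity $p_\alpha$, and
write $[u_\alpha,u_\beta]=\sum{\rm f}_{\alpha\beta}^\gamma u_\gamma$. The
vertex algebra $\cC$ over $\CC[k]$ has the following generators.
\begin{itemize}
\item The currents $u\in\fg_j$ of level $k$, with conformal dimension $1-j$ and charge $0$.
\item Dual ghosts $c_\alpha,b^\alpha$ of parity $p_\alpha+1$, with dimensions
$1-j_\alpha,\,j_\alpha$ and charges $1,-1$.
\item Neutral fields $\psi_\alpha$ for $j_\alpha=\half$, of parity $p_\alpha$,
dimension $\half$ and charge $0$. They are paired by the non-degenerate form
$(f|[u_\alpha,u_\beta])$.
\end{itemize}
The differential $Q$ has charge $-1$. It is the zero mode of
\begin{equation}\label{d}
d=\sum(-1)^{p_\alpha}u_\alpha b^\alpha
-\half\sum(-1)^{p_\alpha p_\gamma}{\rm f}_{\alpha\beta}^\gamma c_\gamma b^\alpha b^\beta
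+\sum(f|u_\alpha)b^\alpha+\sum b^\alpha\psi_\alpha .
\end{equation}
The factors of each monomial in (\ref{d}) supercommute. We use the following
facts from \cite[Sections 2 and 4]{KW1}.
\begin{enumerate}
\item[(K1)] $Qc_\alpha$ is $\pm u_\alpha$ plus a combination of $1$, of neutral
fields and of products ${:}cb{:}$.
\item[(K2)] There are fields $J^{(v)}=v+(\text{a combination of products }{:}cb{:})$,
$v\in\fg_\le$. Together with the $b^\alpha$ and $\psi_\alpha$ they strongly
and freely generate a $Q$-stable subalgebra $\cC^-$.
\item[(K3)] Modulo products and derivatives of these generators,
\[
QJ^{(v)}\equiv\sum([f,v]|u_\beta)b^\beta,\qquad
Q\psi_\alpha\equiv\sum\pm(f|[u_\beta,u_\alpha])b^\beta,\qquad Qb^\alpha\equiv0 .
\]
\end{enumerate}

Give a generator of $\cC^-$ of dimension $\Delta$ the \emph{degree}
$\Delta-\frac14$, and give $\partial$ and $k$ degree $0$. This filters the
complex $\cC^-$, and $\gr Q$ is the derivation defined by (K3). Because the
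gradation is good, the linear map (K3) from $\fg_\le\oplus\fg_{1/2}$ to the
span of the $b^\alpha$ is onto, with kernel $\fg^f$. So $H(\gr\cC^-)$ lies in
charge $0$ and is freely generated by $\fg^f$. It follows, as in
\cite[Theorem 4.1]{KW1}, that the closed elements of charge $0$ in $\cC^-$
form a vertex algebra $W$, freely generated over $\CC[k]$ by fields
\[
J^{\{a\}}=J^{(a)}+\text{terms of lower degree},\qquad a\in\fg^f .
\]
This is the W-algebra $W_k(\fg,x)$.

\subsection{Verma modules}

Let $\cV$ be one of $W\subset\cC^-\subset\cC$. If $a\in\cV$ has dimension
$\Delta(a)$, $\ft$-weight $\mu$ and $\sigma a=e^{2\pi i\epsilon}a$, then its
twisted modes are the $a_n$ with $n\in\epsilon-\Delta(a)+\ZZ$. The mode $a_n$
has weight $(\mu,n)\in\Gamma$. Let $\cU$ be the algebra of modes of $\cV$ (see
the Appendix), and put
\[
\MM(\cV)=\cU/\overline{\cU\,\cU_{>0}},\qquad
\MM'(\cV)=\cU/\overline{\cU_{<0}\,\cU}.
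\]
These spaces have the same component of weight zero. It is an algebra
$A(\cV)$, which acts on $\MM(\cV)$ from the right and on $\MM'(\cV)$ from the
left. The Verma module and the dual Verma module of an $A(\cV)$-module $E$ are
\[
M_\cV(E)=\MM(\cV)\otimes_{A(\cV)}E,\qquad
M_\cV^\vee(E)=\bigoplus_\eta\Hom_{A(\cV)}\big(\MM'(\cV)_\eta,E\big).
\]
Multiplication $\MM'_\eta\times\MM_{-\eta}\to A(\cV)$ defines the Shapovalov
map $\Sigma:M_\cV(E)\to M_\cV^\vee(E)$. Its kernel is the largest graded
submodule that meets $E$ trivially. For $\cV=W$ we drop the subscript and
write $L(E)$ for the image of $\Sigma$.

For $\cV=\cC$ all this is explicit. The elements
$ut^n:=u_n-k(x|u)\delta_{n,0}$ satisfy (\ref{loop}) with $K=k$. By the PBW
theorem,
\[
A(\cC)=\cA[k],\qquad\cA=U(\fl)\otimes Cl ,
\]
where $Cl$ is generated by the ghost modes and neutral modes of weight zero.
The modes of non-zero weight of these fields act on a Fock space $F$, whose
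Shapovalov map is bijective. Thus for an $\cA[k]$-module $Y$,
\begin{equation}\label{MC}
M_\cC(Y)=F\otimes\Ind Y\xrightarrow{\ 1\otimes\Sigma\ }F\otimes\Coind Y=M_\cC^\vee(Y).
\end{equation}

The image $Q_\fl$ of $Q$ in $A(\cC)$ is the expression (\ref{d}) written for
$\fl$. Indeed, every other term of $Q$ contains a mode of positive weight,
which can be moved to the right. So
\[
U(\fl,f):=H(\cA,\ad Q_\fl)
\]
is the finite W-algebra of $\fl$ in its BRST form \cite{DK}.

\begin{proposition}\label{structure}
\begin{enumerate}
\item[(a)] Ordered monomials in the modes $J^{\{a\}}_n$ of negative weight form
a basis of $\MM(W)$ over $A(W)$. The same holds for $\MM'(W)$ and the modes of
positive weight.
\item[(b)] There are complexes of vector spaces $\cK_0,\cK,\cK'$, each with
homology $\CC\cdot1$, such that multiplication gives isomorphisms
\begin{gather*}
\cK_0\otimes A(W)\cong A(\cC),\qquad
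\cK\otimes\MM(W)\otimes_{A(W)}A(\cC)\cong\MM(\cC),\\
A(\cC)\otimes_{A(W)}\MM'(W)\otimes\cK'\cong\MM'(\cC)
\end{gather*}
of complexes with differential $\ad Q$. In particular $A(W)\cong U(\fl,f)[k]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{PBW} twice. First give the currents degree $3$ and the
other generators of $\cC$ degree $1$. This system is free in the sense of the
Appendix. By (K1), (K2) and Lemma~\ref{PBW}(b), we may replace it by the
generators of $\cC^-$ together with the pairs $c_\alpha,Qc_\alpha$.

The degrees $\Delta-\frac14$ are admissible for $\cC^-$ and for $W$. Indeed,
for $n\ge0$ the monomials in $a_{(n)}a'$ have dimension, hence degree, at most
$\Delta(a)+\Delta(a')-1$. So Lemma~\ref{PBW}(c) applies to $\cC^-\subset\cC$,
and the system of generators of $\cC^-$ is free.

By (K3) and Lemma~\ref{PBW}(b), we may replace this system by the $J^{\{a\}}$
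together with pairs $y,Qy$. Here $y$ runs over the $\psi_\alpha$ and over the
$J^{(v)}$, with $v$ in a homogeneous basis of a complement of $\fg^f$ in
$\fg_\le$. So Lemma~\ref{PBW}(c) applies to $W\subset\cC^-$. This proves (a).

In both steps the extra modes span an acyclic complex, since
$[Q,y_n]=(Qy)_n$. The symmetric algebra of an acyclic complex has homology
$\CC$, and symmetrization commutes with $\ad Q$. Composing the isomorphisms of
the two steps gives (b).
\end{proof}

The mode $J_n^{\{a\}}$ has the weight of $at^n$. So the monomials of weight
$-\eta$ in (a) are counted by the partition function $P_W(\eta)$, where
\begin{equation}\label{PW}
\sum_\eta P_W(\eta)e^{-\eta}=\prod_{\beta>0}
\frac{(1+e^{-\beta})^{\dim(\ag^f_{-\beta})_{\bar1}}}
{(1-e^{-\beta})^{\dim(\ag^f_{-\beta})_{\bar0}}}.
\end{equation}
It also counts the monomials of weight $\eta$. Indeed, in each parity
$\dim\ag^f_\beta$ is the sum of the dimensions of the components of
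$\ag_\beta$ of grades $0$ and $-\half$. The components of grades $\pm\half$
have equal dimensions, so this sum is unchanged by $\beta\mapsto-\beta$.

\subsection{Reduction of induced and coinduced modules}

An \emph{$\cA$-complex} is a charge graded $\cA$-module $Y$ with an odd
operator $d'$ of charge $-1$, such that $d'^2=0$ and $d'$ supercommutes with
$\cA$. Its homology $H(Y)$ is taken with respect to $Q_\fl+d'$. It is a
$U(\fl,f)$-module.

\begin{proposition}\label{reduction}
Let $Y$ be an $\cA$-complex over $\CC[k]$. Equip both sides of (\ref{MC}) with
the differential $Q+d'$. Then (\ref{MC}) induces on homology the Shapovalov
map $M(H(Y))\to M^\vee(H(Y))$ of $W$.
\end{proposition}

\begin{proof}
The operator $Q+d'$ is the natural differential on the tensor product
$\MM(\cC)\otimes_{A(\cC)}Y$ and on $\Hom_{A(\cC)}(\MM'(\cC)_\eta,Y)$. Consider
the natural chain maps of $W$-modules
\[
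M(Y)\longrightarrow M_\cC(Y)\longrightarrow M_\cC^\vee(Y)\longrightarrow M^\vee(Y).
\]
The outer two induce isomorphisms on homology, by
Proposition~\ref{structure}(b). The composite is the Shapovalov map of $Y$,
regarded as a complex of $A(W)$-modules. The functors $M$ and $M^\vee$ are
exact by Proposition~\ref{structure}(a), so they commute with homology.
\end{proof}

\subsection{Translation}

Let $R_0$ be a polynomial ring over $\CC$, possibly $\CC$ itself. Let $E$ be a
$U(\fl,f)\otimes R_0$-module which is free of finite rank over $R_0$. A
\emph{model} of $E$ is an $\cA$-complex $Y$ over $R_0$ whose homology is $E$,
placed in charge $0$.

Models always exist. Put $k=0$ in Proposition~\ref{structure}(b) to embed
$U(\fl,f)$ in $\cA$, and take
\[
Y=\cA\otimes_{U(\fl,f)}E\cong\cK_0\otimes E,\qquad
d'(a\otimes e)=-(-1)^{p(a)}aQ_\fl\otimes e .
\]
Everything below holds for any choice of model.

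For a finite dimensional $\fl$-module $V$, let $\fl$ act diagonally on
$V\otimes Y$, and put
\[
V\circledast E=H(V\otimes Y).
\]
For Lie algebras this is the translation operation studied in \cite{Go}.
Choose a complete flag in $V$ with $\fl_>V_r\subset V_{r-1}$. It filters
$V\otimes Y$ by subcomplexes with quotients $Y$. So $V\circledast E$ lies in
charge $0$, is free of rank $\dim V\cdot\rk E$, and is exact in $V$.

The operator $\Xi=\omega|_{V\otimes Y}-1\otimes\omega|_Y$ commutes with the
differential. Let
\begin{equation}\label{chi}
\chi_V(T)=\det\big(T-\Xi\ \big|\ V\circledast E\big)\in R_0[T].
\end{equation}
This is multiplicative in short exact sequences. It therefore extends to
virtual modules $V$, for which it is a ratio of monic polynomials.

\section{Determinant formula}\label{sec:det}

We state the results first and prove them in Sections~\ref{sec:deriv} and
\ref{sec:eval}.

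\subsection{General formula}

For $z\in\ft$ the automorphism $l\mapsto l+(z|l)$ of $U(\fl)$ fixes $Q_\fl$.
Let $E_z$ be the twist of $E$ by this automorphism. We treat $z$ and $k$ as
variables, so that $E_z$ is an $A(W)$-module which is free over the polynomial
ring $R=R_0[z,k]$.

Let $\det_\eta\in R$ be the determinant of
$\Sigma:M(E_z)_{-\eta}\to M^\vee(E_z)_{-\eta}$. In PBW bases it is the
determinant of the block matrix formed by the operators $XX'|_{E_z}$, where
$X$ and $X'$ run over the raising and lowering monomials of weights $\eta$ and
$-\eta$. It is defined up to a unit of $R$, that is, up to a non-zero complex
number. Put
\[
\langle\eta\rangle=\eta(z)+|\eta|\,\kappa .
\]

\begin{theorem}\label{main}
For all $\fg,x,f,\sigma,\ft$ as in Section~\ref{sec:data}, all $E$ as above
and all $\eta\in\Gamma_+$,
\begin{equation}\label{formula}
{\det}_\eta\doteq\prod_{\beta>0}\ \prod_{n\in\NN}
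\chi_{\Psi^n\ag_{-\beta}}\big(n\langle\beta\rangle\big)^{P_W(\eta-n\beta)} ,
\end{equation}
where $\beta$ runs over the distinct weights of $\fu^+$.
\end{theorem}

The product is finite. Part of the assertion is that its denominators cancel.

\subsection{Formula in terms of roots}\label{sec:roots}

Let $\fg$ be basic, and let $\fh$ be a Cartan subalgebra of $\fl_{\bar0}$
containing $x$. We identify $\fh$ with $\fh^*$. Let $\widehat\Delta_+$ be the
list of the weights $\ha=(\alpha,m)\in\fh^*\times\RR$ of $\fu^+$, with their
multiplicities and parities. It includes the imaginary roots $(0,m)$. Put
$\bar\alpha=(\alpha|_\ft,m)\in\Gamma_+$ and
\[
\varphi_{\ha,n}(\nu)=(\nu|\alpha)+m\kappa-\tfrac n2(\alpha|\alpha),\qquad
q(\ha,n)=(-1)^{p(\ha)(n+1)} .
\]
Choose positive roots of $\fl$ that include all its roots of negative grade.
Let $\rho_\fl$ be the corresponding Weyl vector. We label a highest weight
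$\lambda$ of $\fl$, and its central character, by
\[
\nu=\lambda+\rho_\fl+\rho_\fu .
\]
Then $\omega$ acts by $\half(\nu|\nu)$ plus a constant independent of $\nu$.

Suppose that $\fl_{1/2}$ is purely odd. Let $\cS$ be an irreducible
supermodule over the Clifford algebra of the neutral modes of weight zero. Let
the ghost modes of weight zero act on $\Lambda\fl_>$, with the $c_\alpha$
acting by multiplication. For an $\fl$-module $N$,
\begin{equation}\label{YN}
Y(N)=N\otimes\cS\otimes\Lambda\fl_>,\qquad d'=0,
\end{equation}
is an $\cA$-complex. It computes the homology of $\fl_>$ with coefficients in
$N\otimes\cS$, where $u_\alpha$ acts on $\cS$ by
$(f|u_\alpha)\pm\psi_{\alpha,0}$. The last term is present only for
$j_\alpha=\half$.

Suppose also that $\fl_0$ is purely even. Let $N^0$ be a finite dimensional
irreducible $\fl_0$-module with label $\nu$, and let
$N=U(\fl)\otimes_{U(\fl_\le)}N^0$. Then $N\otimes\cS$ is free over $U(\fl_>)$.
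So $Y(N)$ is a model of a module $E_\nu\cong N^0\otimes\cS$, which we call
\emph{standard}.

\begin{theorem}\label{roots}
In each of the following two cases,
\begin{equation}\label{rootformula}
{\det}_\eta\doteq\prod_{\ha\in\widehat\Delta_+}\ \prod_{n\in\NN}
\varphi_{\ha,n}(\nu+z)^{\,q(\ha,n)\,p_E(-n\alpha)\,P_W(\eta-n\bar\alpha)} .
\end{equation}
\begin{enumerate}
\item[(a)] $E=E_\nu$ is standard, and
\[
p_E(\mu)=\dim\cS\prod_\gamma\frac{(\nu+\mu|\gamma)}{(\rho_{\fl_0}|\gamma)},
\]
where $\gamma$ runs over the positive roots of $\fl_0$. The component of $\nu$
along the center of $\fl_0$ may be treated as a variable.
\item[(b)] $\fl$ is a Lie algebra, $\fl_{1/2}=0$, and $E$ is any finite
dimensional irreducible module, with central character $\nu$. Here $p_E$ is
the dimension polynomial of the coherent family through $E$, defined in
(\ref{pE}). It satisfies $p_E(0)=\dim E$.
\end{enumerate}
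\end{theorem}

In (b) the exponents are rational numbers, which add up to integers when equal
factors are collected. The hypotheses on $\fl$ in (b) hold for every simple
Lie algebra $\fg$, every gradation and every twisting, once $\ft$ is maximal.

If $\fl_0=\fh$ in (a), then $\nu\in\fh^*$ is arbitrary and absorbs $z$. We get
the polynomial identity
\begin{equation}\label{principal}
{\det}_\eta(\nu,k)\doteq\prod_{\ha\in\widehat\Delta_+}\ \prod_{n\in\NN}
\Big((\nu|\alpha)+m\kappa-\tfrac n2(\alpha|\alpha)\Big)^{q(\ha,n)\,\dim\cS\;P_W(\eta-n\bar\alpha)} .
\end{equation}
This applies when $\fl$ is a Lie algebra and $f$ is principal in it. Then
$\dim\cS=1$, and the one dimensional modules $E_\nu$ are all the irreducible
$U(\fl,f)$-modules \cite{Ko2}.

\begin{corollary}\label{irr}
Let $E$ be a finite dimensional irreducible $U(\fl,f)$-module and $k\in\CC$.
Let $r(\gamma)$ be the order of
$\prod_{n\beta=\gamma}\chi_{\Psi^n\ag_{-\beta}}(T)$ at $T=|\gamma|\kappa$. Then
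$M(E)$ is irreducible as a graded module if and only if $r(\gamma)=0$ for all
$\gamma\in\Gamma_+$.

Suppose that $\fg$ is basic, $f$ is principal in the Lie algebra $\fl$, and
all odd roots in $\widehat\Delta_+$ are isotropic. Then $M(E_\nu)$ is
irreducible if and only if no $\varphi_{\ha,n}(\nu)$ vanishes.
\end{corollary}

\subsection{Derivation of the general formula}\label{sec:deriv}

Fix a prime element of $R$, with valuation $v$, and localize at it. It is
enough to show that both sides of (\ref{formula}) have the same finite
valuation. Extend a model of $E$ to $R$ and twist it by $z$. This gives a
model $Y$ of $E_z$.

\medskip\noindent\emph{Step 1: the loop algebra.}
In this step $H$ denotes the homology of $Q_\fl+d'$. By (\ref{indcoind}),
\[
\Sigma_\eta^\fl:=H(\Sigma):H\big((\Ind Y)_{-\eta}\big)\to H\big((\Coind Y)_{-\eta}\big)
\]
is a map between free modules of the same finite rank. We claim that its
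determinant is non-zero and that
\begin{equation}\label{step1}
\sum_\eta v(\Sigma_\eta^\fl)e^{-\eta}=\ch S\fu^-\cdot G,\qquad
G=\sum_{\beta,n}v\Big(\chi_{\Psi^n\ag_{-\beta}}(n\langle\beta\rangle)\Big)e^{-n\beta}.
\end{equation}

The map $\Sigma_0^\fl$ is the identity. For $\eta\ne0$ put
\[
C_i=H\big((\Lambda^i\fu^-\otimes\Ind Y)_{-\eta}\big),\qquad
C_i'=H\big((\Lambda^i\fu^-\otimes\Coind Y)_{-\eta}\big).
\]
The maps $\delta$, $\delta^*$ and $\Sigma$ commute with $\cA$ and $d'$, so
they pass to these modules. The module $\Ind Y$ is free over $\fu^-$, and
$\Coind Y$ is cofree over $\fu^+$. Hence, before taking $H$, the first
complex is $\delta$-exact and the second is $\delta^*$-exact in weight
$-\eta$. These complexes are finite. All their terms have the form
$V\otimes Y$, with homology in charge $0$ only. So $(C,\delta)$ and
$(C',\delta^*)$ are exact.

On a term $V\otimes Y$, Lemma~\ref{laplace} gives
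\[
\square=|\eta|\kappa+1\otimes\omega|_Y-\omega|_{V\otimes Y}
=|\eta|\kappa-\omega|_V\otimes1-\sum l^i\otimes l_i .
\]
The twist by $z$ adds $z|_V=-\eta(z)$ to the last sum. Therefore
$\square=\langle\eta\rangle-\Xi$, and its determinant on homology is
$\chi_V(\langle\eta\rangle)$. This is non-zero, because $\chi_V$ is monic and
$\langle\eta\rangle$ is a non-constant linear function of $z$ and $k$. So over
the fraction field $\square$ is invertible on $C$ and on $C'$, and both are
$\delta$-exact there.

A flag in $(\Lambda^i\fu^-)_{-\gamma}$ makes $\Sigma:C_i\to C_i'$ block
triangular. For each $\gamma$ it has $\dim(\Lambda^i\fu^-)_{-\gamma}$ diagonal
blocks equal to $\Sigma^\fl_{\eta-\gamma}$. By induction on the height of
$\eta$, this map is invertible over the fraction field for $i>0$. Exactness
gives the same for $i=0$, where the map is $\Sigma_\eta^\fl$.

Now Lemma~\ref{torsion} applies. With (\ref{logder}) it gives
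\[
\sum_{i,\gamma}(-1)^i\dim(\Lambda^i\fu^-)_{-\gamma}\;v(\Sigma^\fl_{\eta-\gamma})
=\sum_{n\beta=\eta}v\Big(\chi_{\Psi^n\ag_{-\beta}}(\langle\eta\rangle)\Big).
\]
Since $\sum(-1)^i\ch\Lambda^i\fu^-$ is the inverse of $\ch S\fu^-$, this is
(\ref{step1}).

\medskip\noindent\emph{Step 2: the ghosts.}
Consider the component of weight $-\eta$ of the chain map (\ref{MC}). Only a
finite dimensional part of $F$ occurs in it. Besides the charge, give $F$ a
second grading, in which $c_\alpha$, $b^\alpha$, $\psi_\alpha$ have grades
$j_\alpha$, $-j_\alpha$, $0$.

Inspect the terms of $Q-Q_\fl$ in (\ref{d}). Each of them lowers the charge of
$F$, except for the cubic terms in which exactly one factor, a $b^\alpha$, has
weight zero. Such a term preserves the charge of $F$ and raises its grade by
$j_\alpha>0$. Filter both complexes first by the charge of $F$ and then by its
grade. The filtrations are finite. The associated graded map is the direct sum
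of the maps
\[
\phi\otimes(\Ind Y)_{\gamma-\eta}\longrightarrow\phi\otimes(\Coind Y)_{\gamma-\eta},
\]
with differentials $\pm(Q_\fl+d')$. Here $\phi$ runs over a homogeneous basis
of $F$, and $-\gamma$ is the weight of $\phi$.

For a chain map whose cone has homology of finite total length, take the
alternating sum of these lengths. This number is additive in finite
filtrations. By Step 1 it is defined for each summand above, where it equals
$(-1)^{{\rm charge}\,\phi}\,v(\Sigma^\fl_{\eta-\gamma})$. So it is defined for
the total map. By Proposition~\ref{reduction}, $\det_\eta$ is then non-zero
and the number equals $v(\det_\eta)$. With
$\chi_F=\sum_\phi(-1)^{{\rm charge}\,\phi}e^{-\gamma}$ we obtain
\[
\sum_\eta v({\det}_\eta)e^{-\eta}=\chi_F\cdot\ch S\fu^-\cdot G .
\]
The same filtration computes the rank of the homology $M(E_z)_{-\eta}$ as an
Euler characteristic. This gives
$\chi_F\cdot\ch S\fu^-=\sum P_W(\eta)e^{-\eta}$, and Theorem~\ref{main}
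follows. \qed

\subsection{Evaluation of the factors}\label{sec:eval}

\begin{proof}[Proof of Theorem~\ref{roots}]
It suffices to show, for $V$ with diagonalizable action of $\fh$, that
\begin{equation}\label{spectrum}
\chi_V(T)=\prod_\mu\big(T-(\nu|\mu)-\half(\mu|\mu)\big)^{p_E(\mu)\dim V_\mu}.
\end{equation}
Indeed, $\ch\Psi^n\ag_{-\beta}=\sum_{\bar\alpha=\beta}q(\ha,n)e^{-n\alpha}$.
For $\mu=-n\alpha$ and $T=n\langle\beta\rangle$, the linear factor in
(\ref{spectrum}) is $n\,\varphi_{\ha,n}(\nu+z)$.

(a) Take for $R_0$ the ring of polynomial functions on the characters of
$\fl_0$. The module $V\otimes N$ has a filtration whose quotients are induced
from the irreducible $\fl_0$-constituents of $V\otimes N^0$. A constituent
with label $\nu'$ contributes to $\Xi$ the eigenvalue
$\half(\nu'|\nu')-\half(\nu|\nu)$. The multiplicity is its dimension times
$\dim\cS$.

By the Weyl character formula, the character of $V\otimes N^0$ is the sum over
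$\mu$ of $\dim V_\mu$ times the virtual Weyl character with label $\nu+\mu$.
The eigenvalue is invariant under the Weyl group of $\fl_0$, and this group
fixes $\rho_\fl-\rho_{\fl_0}+\rho_\fu$. The Weyl dimension formula now gives
(\ref{spectrum}).

(b) Consider the $\fl$-modules on which $u+(f|u)$ is locally nilpotent for all
$u\in\fl_>$. Let $\Wh$ denote the joint kernel of these operators. By
Skryabin's theorem, $\Wh$ is an equivalence onto the category of
$U(\fl,f)$-modules, and the corresponding higher cohomology of $\fl_>$
vanishes \cite[Section 6]{GG}. The comparison with the BRST definition of
$U(\fl,f)$ is in the appendix to \cite{DK}. Write $E=\Wh N$. Then $N$ has
central character $\nu$, the cochain complex $N\otimes\Lambda\fl_>^*$ is a
model of $E$, and $V\circledast E=\Wh(V\otimes N)$.

Recall that projective functors are the direct summands of the functors
$V\otimes{-}$ on modules with generalized central character $\nu$. Let
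$M_\fl(\nu)$ be the Verma module of $\fl$ with label $\nu$. Let
$\mathcal W_\nu$ be the stabilizer of $\nu$ in the Weyl group. By
\cite[Theorems 3.3 and 3.4]{BG}, the map $\Theta\mapsto[\Theta M_\fl(\nu)]$
identifies the rational split Grothendieck group of projective functors with
the space of $\mathcal W_\nu$-invariant combinations of the classes
$[M_\fl(\nu+\mu)]$, $\mu$ integral. Let $\Theta_\mu$ correspond to the
$\mathcal W_\nu$-average of $[M_\fl(\nu+\mu)]$, and put
\begin{equation}\label{pE}
p_E(\mu)=\dim\Wh(\Theta_\mu N).
\end{equation}
Then $\Theta_0$ is the identity, $\Theta_\mu$ lands in central character
$\nu+\mu$, and $V\otimes{-}=\sum\dim V_\mu\,\Theta_\mu$. This proves
(\ref{spectrum}).

To see that $p_E$ is a polynomial we may take $\fl$ semisimple. We have
$V\otimes\Theta_\mu=\sum_{\mu'}\dim V_{\mu'}\,\Theta_{\mu+\mu'}$, and
tensoring by $V$ multiplies $\dim\Wh$ by $\dim V$. So $p_E$, as a functional
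on the group algebra of the weight lattice, kills the ideal generated by all
$\ch V-\dim V$. The only zero of this ideal on the torus is the identity.
Hence it contains a power of the augmentation ideal, and all sufficiently high
differences of $p_E$ vanish.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{irr}]
In (\ref{formula}) put $z=sz_0$ and replace $k$ by $k+s$. Then
$\langle\gamma\rangle=|\gamma|\kappa+s\hgt\gamma$. So the order of $\det_\eta$
at $s=0$ is $\sum_\gamma r(\gamma)P_W(\eta-\gamma)$. Since $P_W(0)=1$, these
orders all vanish exactly when all $r(\gamma)$ do.

In the second situation $r(\gamma)$ is the sum of $q(\ha,n)$ over the
vanishing factors with $n\bar\alpha=\gamma$. If some factor vanishes, take the
smallest such $\gamma$. For odd $\ha$ the factor does not depend on $n$, so it
can occur at this $\gamma$ only with $n=1$. Thus $r(\gamma)>0$.
\end{proof}

\section{Exactness of the twisted reduction}\label{sec:exact}

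Fix $k\in\CC$, and assume that $\fl_{1/2}$ is purely odd. The reduction
$\mathcal H(M)$ of a graded $\ag$-module $M$ is the homology of $Q$ on
$F\otimes Y(M)$, with $Y$ as in (\ref{YN}). Let $\mathcal N$ be a class of
$\fl$-modules closed under finite sums, subquotients and tensoring with $\fg$.
Assume that $Y(N)$ has homology only in charge $0$ for all $N\in\mathcal N$.

\begin{theorem}\label{exact}
If all $M_{-\eta}$ belong to $\mathcal N$, then $\mathcal H_i(M)=0$ for
$i\ne0$. Hence $\mathcal H$ is exact on such modules. For $N\in\mathcal N$ and
$E=H(Y(N))$, it takes $\Ind N$ to $M(E)$, and the image of
$\Sigma:\Ind N\to\Coind N$ to $L(E)$.
\end{theorem}

\begin{proof}
Write $\Gamma_+=\{\gamma_0<\gamma_1<\cdots\}$ and fix a weight $-\eta$. We
prove the vanishing in this weight for the modules with $M_{-\gamma_j}=0$ for
$j<r$, by descending induction on $r$. It is trivial when $\gamma_r>\eta$.

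Put $N=M_{-\gamma_r}$. After a shift of gradings there are homomorphisms
$\Ind N\to M\to\Coind N$, and the induction hypothesis applies to their
kernels and cokernels. The two outer modules have homology only in charge $0$,
by Proposition~\ref{reduction}. The long exact sequences of the first map give
$\mathcal H_i(M)_{-\eta}=0$ for $i\neq0,1$. Those of the second give the same
for $i\ne0,-1$. This proves the vanishing. The other assertions follow from
Proposition~\ref{reduction}, since an exact functor preserves images.
\end{proof}

Take the minimal gradation of a basic $\fg$, attached to a root $\theta$, in
the Ramond sector. Let $\ft$ be the orthogonal complement of $x$ in a Cartan
subalgebra. Then $\fl$ is $\ft\oplus sl(2)$ or $\ft\oplus osp(1|2)$, and
$\mathcal H$ is the functor of \cite{KW2,KMP}.

Here $U(\fl_>)=\CC[\xi]$, where $\xi=u_\theta$ or $\xi=u_{\theta/2}$. So the
homology of $Y(N)$ consists of the cokernel and the kernel of $\xi$ on
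$N\otimes\cS$. The element $u_\theta$ acts there by $u_\theta+(f|u_\theta)$.
This operator is injective when $x$ is diagonalizable on $N$, and bijective
when $N$ is finite dimensional. Thus Theorem~\ref{exact} applies to the
category $\mathcal O$ of $\ag$.

An irreducible highest weight $\fl$-module is either finite dimensional or a
Verma module. So the reduction of an irreducible highest weight $\ag$-module
is $0$ or $L(E_\nu)$, respectively. If $\theta/2$ is not a root, then
$\dim E_\nu=1$ and $L(E_\nu)$ is irreducible. Otherwise $E_\nu$ has dimension
$1|1$ and inherits an odd automorphism from $\cS$. Then $E_\nu$, and hence
$L(E_\nu)$, is irreducible or a sum of two irreducible modules. This extends
Arakawa's theorem \cite{A1} to the Ramond sector, as conjectured in
\cite{KMP}.

\section{Examples}

\subsection{Minimal gradation}

Let $(\theta|\theta)=2$ and $x=\theta/2$, and let $\sigma$ be trivial on the
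Cartan subalgebra $\fh$. With $\ft=x^\perp\subset\fh$ we have $\fl_0=\fh$, so
(\ref{principal}) applies. Write $\nu=\nu^\natural+\frac s2\theta$ with
$\nu^\natural\in\ft$. A root $\alpha$ of positive grade and its reflection
$\alpha'=\alpha-(\alpha|\theta)\theta$ have the same restriction to $\ft$.
Their factors combine to
\[
\varphi_{(\alpha,m),n}\,\varphi_{(\alpha',m),n}
=\Big((\nu^\natural|\alpha)+m\kappa-\tfrac n2(\alpha|\alpha)\Big)^2
-\tfrac14(\alpha|\theta)^2s^2 .
\]
In the notation of \cite{N} this is
$-\kappa(\alpha|\theta)^2\mathcal N^\alpha_{n,m}$, with
$\nu=\lambda+\widetilde\rho-\kappa x$. The roots of grade $0$ give the linear
factors of \cite{N}. The powers of $\kappa$ agree once the generators of
dimensions $2$ and $3/2$ are divided by $\kappa$ and $\sqrt\kappa$.

If $\theta/2$ is a root of $\fl$, then $\dim\cS=2$ and we get the square of
the determinant of \cite{N}. That paper keeps only one of the two eigenvectors
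of the odd zero mode.

\subsection{$sl(M|N)$}

Let $M\ne N$ and use the supertrace form, so that $\kappa=k+M-N$. Let $f$ be
any even nilpotent element. Choose a Jordan basis indexed by $a=1,\dots,M+N$,
and order the Jordan blocks. Put $\varepsilon_a=1$ for even basis vectors and
$\varepsilon_a=-1$ for odd ones. Let $\tau$ multiply the matrix unit $E_{ab}$
by $e^{2\pi i(s_a-s_b)}$, where $s_a$ depends only on the block of $a$.

Take for $\ft$ the matrices that are scalar on each block. Then $\fl$ is the
block diagonal Lie algebra, and $f$ is principal in it. Let $\beta_{ab}$ be
the $\ft$-weight of $E_{ab}$, and let $\nu_a-\nu_b$ be the product of $\nu$
with the root of $E_{ab}$. Formula (\ref{principal}) becomes
\begin{align*}
{\det}_\eta\doteq{}&\kappa^{(M+N-1)\sum_{m,n\in\NN}P_W(\eta-(0,mn))}\\
&\times\prod_{a\ne b}\prod_m\prod_{n\in\NN}
\Big(\nu_a-\nu_b+m\kappa-\tfrac n2(\varepsilon_a+\varepsilon_b)\Big)
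^{(\varepsilon_a\varepsilon_b)^{n+1}P_W(\eta-n(\beta_{ab},m))}.
\end{align*}
In the second line $m\in s_a-s_b+\ZZ$ and $m\ge0$. The value $m=0$ is allowed
only when the block of $a$ precedes the block of $b$.

\subsection{$G_2$ with the subregular nilpotent}

Let $\alpha_1$ be the short and $\alpha_2$ the long simple root, with
$(\alpha_2|\alpha_2)=2$, so that $\kappa=k+4$. Take $\alpha_1(x)=0$,
$\alpha_2(x)=1$ and $\sigma=1$. The W-algebra has three generators of
dimension $2$ and one of dimension $3$. Here $\ft=0$ and $\fl=G_2$, and $f$ is
not principal in any Levi subalgebra. The partition function is given by
$\sum P_W(r)y^r=\prod_{m\in\NN}(1-y^m)^{-4}$.

The standard module $E_\nu$ has dimension $N=(\nu|\alpha_1^\vee)\in\NN$. At
level $r$, Theorem~\ref{roots}(a) gives
\[
{\det}_r\doteq\prod_{m,n\in\NN}\bigg(\kappa^{2N}\prod_{\alpha}
\Big((\nu|\alpha)+m\kappa-\tfrac n2(\alpha|\alpha)\Big)^{N-n(\alpha|\alpha_1^\vee)}
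\bigg)^{P_W(r-mn)},
\]
where $\alpha$ runs over the twelve roots. Negative exponents now occur
without any odd roots. For $N=r=1$ and $a=(\nu|\alpha_2)$ they cancel to leave
\[
{\det}_1\doteq\kappa\,(\kappa-\tfrac23)^3(\kappa+a-1)^4(\kappa-a-2)^4(\kappa+2a)(\kappa-2a-2).
\]

\section{Discussion}

Theorem~\ref{main} holds for all the data for which the twisted reduction is
defined in \cite{KW2}. The determinant formulas of \cite{N,KW2} concern the
minimal gradation, where every factor comes from an affine root and its
exponent is a partition function. Formula (\ref{principal}) shows that this
pattern persists for standard modules whenever $\fl_0=\fh$. In
Theorem~\ref{roots} the exponents acquire the weight $p_E$, which depends on
the highest weight space.

Two special cases may be noted. For $\ft=0$ the algebra $A(W)$ is the twisted
Zhu algebra, and we get the determinant of the module induced from any of its
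finite dimensional representations. For $|\eta|=0$ only zero modes take part,
and (\ref{formula}) is a Shapovalov determinant for the finite W-algebra
$U(\fg^{(0)},f)$.

One evaluation is left open. If $\fl$ has odd elements and $E$ is not
standard, then (\ref{formula}) holds and splits into linear factors in $z$ and
$k$. But we have not expressed their constant terms, which are eigenvalues of
$\Xi$, by roots of $\fg$.

\appendix
\section{Modes and PBW bases}

The algebra $\cU$ of a vertex algebra $\cV$ over $\CC[k]$ is defined as in
\cite{FZ}. Take the free $\CC[k]$-algebra on the modes $a_n$, linear in $a$.
Complete each weight component with respect to the subspaces
$\sum_{\hgt\gamma>p}\cU_{\eta-\gamma}\cU_\gamma$. Then impose the relations
$1_n=\delta_{n,0}$, $(\partial a)_n=-(n+\Delta(a))a_n$ and
\begin{align}
[a_m,b_n]&=\sum_{l\ge0}\binom{m+\Delta(a)-1}{l}(a_{(l)}b)_{m+n},\label{comm}\\
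({:}ab{:})_n&=\sum_{m\le\epsilon-\Delta(a)}a_mb_{n-m}
+(-1)^{p(a)p(b)}\sum_{m>\epsilon-\Delta(a)}b_{n-m}a_m
-\sum_{l\ge1}\binom\epsilon l(a_{(l-1)}b)_n ,\label{NO}
\end{align}
where $\sigma a=e^{2\pi i\epsilon}a$. These are the relations of twisted
modules \cite{KW2,N}.

An \emph{admissible system} is a finite set of homogeneous strong generators
$a^i$ with degrees $\deg a^i\in\frac14\NN$, subject to one condition. For
$n\ge0$, the product $a^i_{(n)}a^j$ must be a combination of normally ordered
monomials of total degree less than $\deg a^i+\deg a^j$. Derivatives and $k$
have degree $0$.

Filter $\MM(\cV)$ by the total degree of products of modes $a^i_n$. Let
$\mathcal X_{\le0}$ be the vector space with a basis indexed by the $a_n^i$ of
weight $\le0$.

\begin{lemma}\label{PBW}
\begin{enumerate}
\item[(a)] For an admissible system there is a natural surjection
$S(\mathcal X_{\le0})[k]\to\gr\MM(\cV)$, and a similar one for $\MM'(\cV)$. We
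call the system \emph{free} if both are bijective.
\item[(b)] A free system stays free after an invertible constant linear change
among generators of equal degree, and after adding terms of lower degree,
provided the new generators are homogeneous.
\item[(c)] Let $\{a^i\}\cup\{y^j\}$ be a free system for $\cV$. Suppose that
the $a^i$, possibly with other degrees, form an admissible system for a
subalgebra $\cV_1$. Then this system is free. Let $\cY$ be the space with a
basis indexed by the $y^j_n$. Symmetrization and multiplication give
isomorphisms
\[
S(\cY_0)\otimes A(\cV_1)\cong A(\cV),\qquad
S(\cY_{<0})\otimes\MM(\cV_1)\otimes_{A(\cV_1)}A(\cV)\cong\MM(\cV),
\]
and their mirror images for $\MM'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We claim that a mode of a monomial of degree $p$ raises the filtration by
at most $p$. Given this, (\ref{comm}) shows that the $a^i_n$ supercommute on
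the associated graded module. Those of positive weight kill the cyclic vector,
and (a) follows.

Consider first the untwisted module $\cV$, filtered in the same way. There one
takes $\epsilon=0$, the last sum in (\ref{NO}) is absent, and the claim
follows by induction on $p$. So the modes supercommute on $\gr\cV$, and the
$a^i_{(l)}$ with $l\ge0$ act on it by zero. In other words, $a^i_{(l)}$ takes
a monomial of degree $p$ to a combination of monomials of degree less than
$p+\deg a^i$. The last sum in (\ref{NO}) therefore has lower degree. The same
induction now proves the claim for $\MM(\cV)$, and, with the modes acting on
the right, for $\MM'(\cV)$.

(b) By induction on the degree, such a change does not alter the filtrations.
It acts on the symbols of the modes by an invertible linear map.

(c) By (a), ordered monomials in the $a^i_n$ of weight $\le0$ span
$\MM(\cV_1)$, compatibly with its filtration. Their images in $\MM(\cV)$ are
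independent. So they form a basis, and the system is free. Now consider the
multiplication maps from $S(\cY_0)\otimes A(\cV_1)$ and
$A(\cV_1)\otimes S(\cY_0)$ to $A(\cV)$, and from
$S(\cY_{<0})\otimes\MM(\cV_1)\otimes S(\cY_0)$ to $\MM(\cV)$. Each takes a
basis to a family whose symbols form a basis of the associated graded module.
So all three are bijective, which gives the stated isomorphisms. The argument
for $\MM'$ is the same.
\end{proof}

The modes of the standard generators of $\cC$ span, together with $1$ and $k$,
a Lie superalgebra. The relations above hold in its completed enveloping
algebra \cite[Proposition 1.1]{KW2}. So $\cU$ acts on its left and right
induced modules, and the ordinary PBW theorem shows that the standard
generators form a free system.

\end{document}
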